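# Analytical phase diagram of a localized impurity in a trapped Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a single impurity in a harmonically trapped quasi one-dimensional Bose-Einstein condensate, described by a Gross-Pitaevskii equation coupled to a Schrödinger equation. The equilibrium phase diagram of this model was obtained numerically by Akram and Pelster. Here we derive it rigorously in the Thomas-Fermi limit, for every mass ratio and every interspecies coupling strength. The impurity stays at the trap center precisely when the number of atoms it displaces does not exceed the ratio of the two trap stiffnesses. We prove that this number grows strictly with both the density and the interspecies repulsion. Hence there is a single phase boundary, for which we give closed-form bounds and both endpoints. On crossing it, the impurity breaks parity and moves continuously to a point of neutral buoyancy inside the cloud. Expulsion to the condensate border occurs only as a limiting case, and a ground state exists for every attraction. For the Cs-Rb parameters of the numerical study, the limiting theory puts the transition at $30.6<g_{\rm IB}<45$, well below couplings that were assigned to the centered phase.

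## I. Introduction

A single atom immersed in an ultracold gas can serve as a local probe and as a realization of the polaron problem. In a trap, its equilibrium position fixes the density it experiences. Akram and Pelster [1] studied this position for a $^{133}$Cs atom in a quasi one-dimensional $^{87}$Rb Bose-Einstein condensate (BEC), using the coupled mean-field equations of Gross [2]. By imaginary-time propagation for three atom numbers they found a region with a centered impurity, one with the impurity at the condensate border, and an unstable one.

Impurity expulsion was proposed earlier in Ref. [3], and has also been studied with few-body methods [4,5]. For a box trap, Breu *et al.* [6] located a transition to an edge state by density-matrix renormalization and a variational ansatz. In a uniform one-dimensional BEC, the mean-field impurity localizes itself at any coupling and does not collapse [7,8]. Branches of solitary waves of these equations were constructed in Ref. [9].

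The physical picture used below also has precedents. Local-density potentials for an impurity appear in Refs. [10–12], and the buoyancy of immiscible bubbles in Ref. [13]. Edler *et al.* [14] found that quantum fluctuations can hold a many-atom bubble between the center and the surface of a three-dimensional cloud. These works rest on numerics, trial functions, or an assumed local-density approximation. To our knowledge, the phase boundary of the model of Ref. [1] and the nature of its transition have not been derived. The difficulty is that the impurity deforms the BEC nonlinearly, and no closed form of the deformation is known.

Here we solve this problem in the Thomas-Fermi limit by comparison arguments which need no such closed form. Section II defines the model and states the phase diagram. Section III treats the uniform BEC, where the key result is the strict monotonicity of the displaced atom number. Section IV deduces the impurity position in the trap and compares with Ref. [1], and Sec. V concludes. Appendices A–C contain the longer proofs.

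## II. Quasi 1D model and phase diagram

We use the oscillator units of the BEC and abbreviate $N=N_{\rm B}$, $g=g_{\rm B}>0$, $h=g_{\rm IB}$. With $u=\sqrt N\psi_{\rm B}$ and $v=\psi_{\rm I}$, the equilibrium states of the model of Ref. [1] minimize

$$
E=\int\Big[\frac{u'^2}{2}+\frac{z^2}{2}u^2+\frac g2u^4+\frac{v'^2}{2m}+\frac{\kappa z^2}{2}v^2+hu^2v^2\Big]dz \tag{1}
$$

subject to $\int u^2=N$ and $\int v^2=1$. Here $m=m_{\rm I}/m_{\rm B}$ is the mass ratio and $\kappa=m\omega_{\rm Iz}^2/\omega_{\rm z}^2$ is the ratio of the trap stiffnesses. Taking moduli does not raise the energy, so we assume $u,v\ge0$.

Two facts hold for every $N$. First, a ground state exists for every real $h$. Indeed, $\max v^2\le\|v'\|_2$ bounds the modulus of the coupling term by $|h|N\|v'\|_2$, which the kinetic energy controls. Minimizing sequences therefore have bounded kinetic and trap energies and are compact in $L^2\cap L^4$.

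Second, for $h\le0$ both ground-state wave functions are even and decrease with $|z|$. Symmetric decreasing rearrangement preserves $\int u^4$, does not raise the kinetic energies, and does not lower $\int u^2v^2$. It strictly lowers the trap energy of any other profile [15].

It remains to treat $h>0$. Let $u_0$, $E_0$ and $\mu$ be the ground state, energy and chemical potential of the BEC without impurity, and define

$$
R=\sqrt{2\mu},\qquad \gamma=\frac{g^2}{\mu},\qquad \eta=\frac hg . \tag{2}
$$

By the Thomas-Fermi limit we mean $\mu\to\infty$ at fixed $\gamma,\eta,m,\kappa$. In this limit the healing length is small compared with the radius $R$, while the impurity imprint stays fully nonlinear. The usual relation $\mu\simeq(3gN/4\sqrt2)^{2/3}$ gives $\gamma\simeq(32g^4/9N^2)^{1/3}$.

Let $D(\gamma,\eta)$ be the number of atoms which the impurity displaces from a uniform BEC. Let $\gamma_*$ be the unique root of

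$$
\frac{2}{\sqrt{\gamma_*}}+\Big(\frac{2\pi^2}{m\gamma_*}\Big)^{1/3}=\kappa . \tag{3}
$$

Our main result holds for all $m,\kappa>0$ and for every ground state in the Thomas-Fermi limit.

1. **Phase boundary.** For $\gamma<\gamma_*$ the equation $D(\gamma,\eta)=\kappa$ has exactly one solution $\eta_c(\gamma)$. It is smooth and increases strictly from $\kappa$ at $\gamma\to0$ to infinity at $\gamma\to\gamma_*$. We denote its inverse by $\gamma_c(\eta)$.

2. **Centered phase.** If $\gamma\ge\gamma_*$ or $\eta\le\eta_c(\gamma)$, the impurity density concentrates at $z/R=0$.

3. **Floating phase.** If $\gamma<\gamma_*$ and $\eta>\eta_c(\gamma)$, it concentrates at only one of the two points $\pm z_0$, where
$$
\frac{z_0}{R}=\sqrt{1-\frac{\gamma}{\gamma_c(\eta)}}<1 . \tag{4}
$$

Thus the transition is continuous, with a square-root onset, and the impurity remains inside the cloud. The diagrams for different atom numbers collapse onto one curve in the variables $g^2/N$ and $h/g$.

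## III. Impurity imprint upon a uniform condensate

Consider a uniform BEC with chemical potential $\nu$ and density $n=\nu/g$. We write $\rho=u^2$, $\sigma=v^2$, $w=n-\rho$, and define, with integrals over the whole line,

$$
K_{\rm B}=\int\frac{u'^2}{2},\quad K_{\rm I}=\int\frac{v'^2}{2m},\quad \Pi=\frac g2\int w^2,\quad X=h\int\rho\sigma,
$$
$$
\Omega=K_{\rm B}+\Pi,\quad M=\int\sigma,\quad D=\int w,\quad J=\int\frac{u'^2}{u^2}. \tag{5}
$$

Let $F(\nu,M)$ be the minimum of $\Omega+K_{\rm I}+X$ at fixed $M$, with $u\to\sqrt n$ at infinity. The impurity energy is $e(\nu)=F(\nu,1)$, and we set $e(0)=0$. Rescaling lengths by $\nu^{-1/2}$ shows that $e/\nu$ and $D$ depend only on $m$, $\eta$ and the local value $\gamma=g^2/\nu$.

Appendix A shows that there is exactly one even minimizer with $u'>0>v'$ for $x>0$. It is positive and satisfies

$$
u''=2(h\sigma-gw)u,\qquad v''=2m(h\rho-\lambda)v, \tag{6}
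$$

where both $\lambda$ and the binding energy $\epsilon=hn-\lambda$ are positive. These equations have the first integral

$$
\frac{u'^2}{2}+\frac{v'^2}{2m}=\frac g2w^2+(h\rho-\lambda)\sigma . \tag{7}
$$

Multiplying Eqs. (6) by $u$ and $v$ and integrating gives $K_{\rm B}+X=\nu D-2\Pi$ and $K_{\rm I}+X=\lambda M$. Integrating Eq. (7) then gives $\Pi=K_{\rm B}+2K_{\rm I}$. Hence

$$
\Omega=2(K_{\rm B}+K_{\rm I}),\qquad
\nu D=\frac32\Omega+\lambda M=F+\frac\Omega2=\frac{4F-X+K_{\rm B}}{3}. \tag{8}
$$

Dividing the first of Eqs. (6) by $u$ and integrating yields

$$
gD=hM-\frac J2 . \tag{9}
$$

For the rest of this section $M=1$. Appendix B proves that $e$ and $D$ are smooth and that, for all $\nu,g,h,m>0$,

$$
\frac{\partial e}{\partial\nu}=D,\qquad \frac{\partial D}{\partial\nu}>0,\qquad\frac{\partial D}{\partial h}>0 . \tag{10}
$$

So $e$ is strictly convex in $\nu$, while $\partial_\gamma D<0<\partial_\eta D$. We now determine the range of $D$.

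Put $t=u(0)/\sqrt n$. For $x>0$ the function $(u'^2-gw^2)/2$ has the positive derivative $h\sigma\rho'$ and vanishes at infinity, so $u'<\sqrt g\,w$. Integrating with respect to $u$ gives $D\ge2(1-t)/\sqrt\gamma$ and $J\le2\sqrt\nu(1-t)^2/t$. Together with Eq. (9), this yields

$$
0<D<\eta,\qquad \eta\le D\,\frac{4-D\sqrt\gamma}{4-2D\sqrt\gamma}\quad\text{if }D\sqrt\gamma<2 . \tag{11}
$$

In particular, $D\to\eta$ as $\gamma\to0$.

A second bound includes the zero-point motion of the impurity. Let $\lambda_1=\lambda-h\rho(0)>0$ and $k^2=2m\lambda_1$. Since $v''\ge-k^2v$, Sturm comparison gives $v\ge v(0)\cos kx$ for $k|x|\le\pi/2$. Therefore $1\ge\pi\sigma(0)/2k$. Equation (7) gives $\sigma(0)=gw(0)^2/2\lambda_1$, so

$$
\frac{\lambda_1}{\nu}\ge b(1-t^2)^{4/3}\ge b\Big(1-\frac43t^2\Big),\qquad b=\Big(\frac{\pi^2}{32m\gamma}\Big)^{1/3}.
$$

Moreover, $\Omega\ge\sqrt g\int|u'|w=\frac23(2-3t+t^3)\nu/\sqrt\gamma$. Inserting both estimates into Eq. (8), we obtain

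$$
D\ge b+\min_{0\le t\le1}\Big[\frac{2-3t+t^3}{\sqrt\gamma}+\Big(\eta-\frac{4b}{3}\Big)t^2\Big]. \tag{12}
$$

Finally, let $h\to\infty$. An empty cavity of length $L$ with two tanh walls gives the upper bound

$$
e\le e_\infty(\nu)=\frac{4\nu^{3/2}}{3g}+\min_L\Big[\frac{\pi^2}{2mL^2}+\frac{\nu^2L}{2g}\Big].
$$

The minimizers thus have bounded energy and converge locally uniformly along a subsequence. Monotonicity and the bound on $\Pi$ give $\rho\ge n/2$ outside a fixed interval, where the bound on $X$ forces the impurity norm to vanish. The limit therefore has $\int v^2=1$ and $uv=0$. It is a cavity state and costs at least $e_\infty$, so $e\to e_\infty$. Since these functions are convex in $\nu$, their derivatives converge too:

$$
\lim_{\eta\to\infty}D(\gamma,\eta)=\frac2{\sqrt\gamma}+\Big(\frac{2\pi^2}{m\gamma}\Big)^{1/3}. \tag{13}
$$

By Eqs. (10) and (11), $D$ increases strictly from zero to the value (13) as $\eta$ grows. Hence $D=\kappa$ is solvable exactly for $\gamma<\gamma_*$, and the solution is smooth with $\eta_c'>0$. It diverges at $\gamma_*$ because $D(\gamma_*,\eta)<\kappa$ for every finite $\eta$. Equation (11) gives

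$$
\kappa<\eta_c(\gamma)\le\kappa\,\frac{4-\kappa\sqrt\gamma}{4-2\kappa\sqrt\gamma}, \tag{14}
$$

where the upper bound requires $\kappa\sqrt\gamma<2$. This proves statement 1.

## IV. Impurity position in the trapped condensate

### A. Neutral buoyancy

With $s_+=\max(s,0)$, the local-density potential of the impurity is

$$
V(z)=\frac{\kappa z^2}{2}+e\Big(\big(\mu-z^2/2\big)_+\Big). \tag{15}
$$

Appendix C proves that, for large $\mu$, every ground state of Eq. (1) satisfies

$$
|E-E_0-\min V|\le C\mu^{1/3},\qquad \int v^2\,(V-\min V)\,dz\le C\mu^{1/3}. \tag{16}
$$

The constant depends only on $m$, $\kappa$ and upper bounds for $\gamma$ and $\eta$. Since $V$ is of order $\mu$, the relative error is $O(\mu^{-2/3})$.

As a function of $s=z^2/2$, the potential has slope $\kappa-D$, with $D$ evaluated at the local chemical potential $\mu-s$. This is Archimedes' principle: the trap pulls on the impurity with weight $\kappa$, and the displaced atoms provide the buoyancy $D$.

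By Eq. (10) the slope increases strictly on $0\le s<\mu$. By Eq. (13) it tends to $\kappa>0$ at the border, and it keeps that value outside. So the minimum in $s$ is unique. It lies at $s=0$ if $D(\gamma,\eta)\le\kappa$. Otherwise it lies where $g^2/(\mu-s)=\gamma_c(\eta)$, which is Eq. (4).

At fixed $\gamma$ and $\eta$, the ratio $V/\mu$ is a fixed function of $z/R$. Equation (16) therefore forces $|z|/R$ to concentrate at $z_0/R$, with $z_0=0$ in the centered phase. Off the phase boundary the minimum is quadratic, which gives

$$
\int v^2\,\frac{(|z|-z_0)^2}{R^2}\,dz=O(\mu^{-2/3}). \tag{17}
$$

Appendix C also shows that sharing the impurity between $z_0$ and $-z_0$ costs an energy of order $\mu$. This proves statements 2 and 3.

Because Eq. (16) is uniform as $\gamma\to0$, it also covers $N\to\infty$ at fixed $g$ and $h$. There Eq. (11) gives $V/\mu\to\kappa\zeta^2+\eta(1-\zeta^2)_+$ with $\zeta=z/R$. The impurity is then centered for $h<\kappa g$ and sits at the border for $h>\kappa g$. The border phase is thus the $\gamma\to0$ limit of the floating phase.

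### B. Cesium in rubidium

Reference [1] uses $N=800$, $g=20$ and $m=\kappa=0.808^{-2}\approx1.532$. This gives $\mu\approx416$, $\gamma\approx0.9615$ and $\gamma_*\approx13.4$.

For $\eta=2.25$ we have $b\approx0.594$. The minimum in Eq. (12) lies at $t\approx0.631$ and gives $D>1.539>\kappa$. Together with Eq. (14), the limiting theory yields the critical coupling

$$
30.6<g\,\eta_c<45 . \tag{18}
$$

For $\eta=4$ and $\gamma=2$, Eq. (12) gives $D>1.56$, with $b\approx0.465$ and $t\approx0.288$. Hence $2<\gamma_c(\eta)<\gamma_*$ for all $\eta\ge4$, and Eq. (4) yields

$$
0.72<z_0/R<0.97\qquad\text{for all }g_{\rm IB}\ge80 . \tag{19}
$$

Reference [1] treats centered profiles at $g_{\rm IB}=80$, $110$ and $120$ as equilibrium states. At these couplings the center is a local maximum of $V$. A possible explanation is that imaginary-time propagation preserves parity, so even initial data cannot reach the floating state.

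We have not evaluated the constant in Eq. (16), so Eqs. (18) and (19) are Thomas-Fermi values rather than certified bounds at $N=800$. In contrast, the existence statement of Sec. II holds at every $N$. The region $g_{\rm IB}<-10$, excluded as unstable in Ref. [1], does possess a centered ground state.

## V. Summary and conclusion

We have derived the Thomas-Fermi phase diagram of the mean-field model of Ref. [1] for arbitrary mass ratio, trap stiffness ratio and interspecies coupling. It consists of a centered phase and a parity-broken floating phase, separated by the single curve $D=\kappa$. The strict convexity of the impurity energy excludes a jump of the impurity position. The monotonicity of $D$ in the coupling excludes a return to the center at stronger repulsion.

These results concern the product-state functional (1). The many-body calculations of Ref. [6] indicate that impurity-boson correlations remove self-localization, and the exact ground state of a finite trapped system is even. Our asymmetric states should therefore be compared with an even state peaked at $\pm z_0$. Whether the convexity in Eq. (10) extends to the exact polaron energy is not addressed here.

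## Appendix A: Existence and uniqueness of the uniform profile

*Existence.* The uniform energy equals $hnM+Q$ with $Q=\Omega+K_{\rm I}-h\int w\sigma$. A profile of large width $L$ with $w=\eta\sigma$ has $Q=-{\rm const}/L+O(L^{-2})$, so $\inf Q<0$.

Truncating $u$ at $\sqrt n$ and rearranging $\sqrt n-u$ and $v$ does not raise the energy. A minimizing sequence can thus be taken even, monotone and bounded in $H^1$. Along a subsequence $v$ converges in $L^4$, so $\int w\sigma$ converges. The weak limit has $Q\le\inf Q<0$, and hence $K_{\rm I}-h\int w\sigma<0$. If its impurity norm were below $M$, scaling up $v$ would push $Q$ below its infimum. So the limit is a minimizer.

It solves Eqs. (6) with $\lambda M=K_{\rm I}+X>0$ and $\epsilon M=h\int w\sigma-K_{\rm I}>0$. Therefore $v$ and $w$ decay exponentially. Both $u$ and $v$ are positive, since a zero would be a double zero. Differentiating Eqs. (6) shows that $Y=u'$ and $Y=-v'$ obey $Y''\le{\rm const}\cdot Y$ on $x>0$. The strong maximum principle and Hopf's lemma then give

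$$
u'>0>v'\quad(x>0),\qquad u''(0)>0>v''(0). \tag{A1}
$$

*Ordering at the origin.* We compare two such solutions with equal $\nu$ and $h$, and with $\lambda_1\le\lambda_2$, so that $\epsilon_1\ge\epsilon_2$. In this appendix the indices label the two solutions. As in Ref. [16] for another system, we first use the first integral at $x=0$. Equations (7) and (A1) give there

$$
\sigma=\frac{gw^2}{2(hw-\epsilon)},\qquad\epsilon<hw<2\epsilon . \tag{A2}
$$

In this range the right-hand side decreases with $w$ and increases with $\epsilon$. So $\rho_1(0)>\rho_2(0)$ would imply $\sigma_1(0)>\sigma_2(0)$. The identities

$$
(u_2u_1'-u_1u_2')'=2u_1u_2\,[h(\sigma_1-\sigma_2)+g(\rho_1-\rho_2)],
$$
$$
(v_2v_1'-v_1v_2')'=2mv_1v_2\,[h(\rho_1-\rho_2)+\lambda_2-\lambda_1]
$$

would then keep $u_1/u_2$ and $v_1/v_2$ increasing for all $x>0$. This contradicts $u_1/u_2\to1$, so $w_1(0)\ge w_2(0)$. If $\lambda_1=\lambda_2$, the initial data agree and the solutions coincide.

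*Ordering of the slopes.* On $x>0$ we use $w$ as the coordinate and put $\Phi(w)=\int_0^w\sigma\,dw$. Equations (6) and (7) give

$$
\frac{u'^2}{2}=\frac g2w^2-h\Phi,\qquad\frac{v'^2}{2m}=(\epsilon-hw)\Phi'+h\Phi,\qquad\Phi''=\frac{v|v'|}{uu'} ,
$$

where primes on $\Phi$ refer to $w$. Suppose that $\Phi_1-\Phi_2$ has a positive maximum inside $(0,w_2(0))$. There $u_1=u_2$ and $v_1=v_2$, while $u_1'<u_2'$ and $|v_1'|>|v_2'|$. This gives $\Phi_1''>\Phi_2''$, which is impossible at a maximum.

The difference vanishes at $w=0$. It is nonpositive at $w=w_2(0)$, where $u_2'=0$. Hence $u_1'\ge u_2'$ at equal $u$, and $J=2\int u'u^{-2}du$ gives $J_1\ge J_2$.

*Uniqueness.* Let both solutions be minimizers with the same $M$, and suppose $\lambda_1<\lambda_2$. Equation (8) reads $\nu D=(3F-\lambda M)/2$ and gives $D_1>D_2$. Equation (9) gives $D_1\le D_2$. This contradiction proves uniqueness.

The minimizer also depends continuously on $(\nu,h,M)$. For converging parameters, the compactness argument above gives weak convergence to the unique limiting minimizer. Convergence of the energies makes this strong in $H^1$, and Eqs. (6) make it strong in $H^2$.

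## Appendix B: Monotonicity of the displaced atom number

A *variation* consists of numbers $\delta\nu,\delta h,\delta\lambda$ and an even solution $(\delta u,\delta v)$ of the linearized Eqs. (6), with $\delta u-\delta\sqrt n$ and $\delta v$ in $H^2$. We introduce the Wronskians

$$
A=u''\delta u-u'\delta u',\qquad B=\frac{v''\delta v-v'\delta v'}{m},
$$

which vanish at infinity. Integration by parts gives

$$
\delta K_{\rm B}=-\frac12\int A,\qquad\delta K_{\rm I}=-\frac12\int B,\qquad\delta J=-\int\frac A\rho , \tag{B1}
$$

and the linearized first integral (7) reads

$$
A+B=\sigma\,\delta\lambda-w\,\delta\nu-\rho\sigma\,\delta h . \tag{B2}
$$

### 1. Sign at the origin

We claim that every nonzero variation obeys

$$
\delta\nu=0,\quad\delta h\ge0,\quad\Lambda\equiv\delta\lambda-\lambda\frac{\delta h}{h}\ge0\quad\Longrightarrow\quad\delta u(0)>0 . \tag{B3}
$$

Set $p=\delta u/u$ and $q=\delta h/h+2\delta v/v$, and suppose $p(0)\le0$. At the origin Eq. (B2) becomes $A=\sigma[\Lambda+(\lambda-h\rho)q]$, so Eq. (A1) gives $q(0)\le0$. The linearized equations integrate to

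$$
\rho p'=2\int_0^x\rho\,(h\sigma q+2g\rho p),
$$
$$
\sigma q'=4m\int_0^x\sigma\,(2h\rho p-\Lambda)+\frac{2\delta h}{h}\Big(vv'-\int_0^xv'^2\Big).
$$

This is a Volterra system with positive kernels and nonpositive data. Iteration gives $p,q\le0$, and thus $p'\le0$. Since $p\to0$ at infinity, $p$ vanishes identically. Then $q$, $\Lambda$ and $\delta h$ vanish as well, which proves (B3).

In particular, the linearized operator at fixed $(\nu,h,\lambda)$ has no even kernel. It is a relatively compact perturbation of ${\rm diag}(-\partial^2/2+2\nu,\,-\partial^2/2m+\epsilon)$, so it is invertible on even functions. The implicit function theorem gives a smooth local family of solutions labeled by $(\nu,h,\lambda)$. Equations (8) and (9) hold along this family. By stationarity, its energy obeys

$$
\delta F=D\,\delta\nu+\lambda\,\delta M+X\,\frac{\delta h}{h}. \tag{B4}
$$

### 2. Maximum principle for the Wronskians

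For $x>0$ we define $c=-h\sigma'\rho'>0$ and $r=-v'/v>0$. The function $\sigma r'=v'^2-vv''$ has derivative $-2mh\sigma\rho'<0$ and vanishes at infinity. Hence $r$ is increasing.

The displacements $f_{\rm B}=-\delta u/u'$ and $f_{\rm I}=-\delta v/v'$ satisfy $f_{\rm B}'=A/u'^2$ and $f_{\rm I}'=mB/v'^2$. The linearized equations give

$$
A'=c(f_{\rm B}-f_{\rm I})+\rho'(\delta\nu-\sigma\delta h),\qquad
B'=-c(f_{\rm B}-f_{\rm I})+\sigma'(\delta\lambda-\rho\,\delta h).
$$

We divide these by $c$, differentiate, and eliminate the other Wronskian with Eq. (B2). We also use the following consequences of Eqs. (6):

$$
\sigma''=2\sigma[r^2+2m(\epsilon-hw)],\quad r'=r^2-2m(h\rho-\lambda),\quad\rho''=2u'^2+4\rho(h\sigma-gw).
$$

In terms of the operator

$$
\mathcal LY=\Big(\frac{Y'}{c}\Big)'-\Big(\frac1{u'^2}+\frac m{v'^2}\Big)Y,
$$

the result is a pair of scalar equations,

$$
r^2\mathcal LA=S\equiv\frac{r^2+2m\epsilon}{2h\sigma}\,\delta\nu+\frac{r^2+2m\lambda}{2h}\,\delta h-m\,\delta\lambda, \tag{B5}
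$$
$$
u'^2\mathcal LB=w\Big(\delta\nu-\frac{\delta\lambda}{\eta}\Big)+\frac{u'^2}{2h\rho}\,\delta\lambda\qquad(\delta h=0). \tag{B6}
$$

Note that $\mathcal LY<0$ at a positive local maximum of $Y$ in $x>0$, and $\mathcal LY>0$ at a negative local minimum.

First consider the *$\lambda$-variation*, with $\delta\lambda=1$ and $\delta\nu=\delta h=0$. Here $A(0)>0$ by (B3), and $S<0$. So $A\ge0$ and $\delta J<0$. Equations (8) and (9) give $3\Omega/2=\epsilon M-nJ/2$, and Eq. (B4) gives $\delta\Omega=-M$. Therefore

$$
\frac{\partial M}{\partial\lambda}=\frac{-M+n\,\delta J}{2\epsilon}<-\frac M{2\epsilon}. \tag{B7}
$$

We can thus label the local family by $(\nu,h,M)$. By the continuity shown in Appendix A, it coincides with the family of minimizers. This proves smoothness, and Eq. (B4) gives $\partial_\nu e=D$.

Next, let $\delta\nu,\delta h\ge0$, so that $S$ is nondecreasing in $x$. Assume that either $S\ge0$ everywhere or $A(0)\ge0$. We claim that then

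$$
\delta J\ge0\quad\Longrightarrow\quad\delta K_{\rm B}\ge0 . \tag{B8}
$$

Suppose that $A(x_1)<0<A(x_2)$ for some $0<x_1<x_2$. Then $A$ has a positive local maximum beyond $x_1$, where $S<0$. This excludes the first alternative. Under the second, $A$ also has an earlier negative local minimum, where $S>0$. This contradicts the monotonicity of $S$.

So there is a point $x_*\in[0,\infty]$ with $A\ge0$ before it and $A\le0$ after it. As $\rho$ increases with $|x|$, we get $\int A\,[1/\rho-1/\rho(x_*)]\ge0$. By Eq. (B1) this means $2\delta K_{\rm B}\ge\rho(x_*)\,\delta J$, which proves (B8).

### 3. Dependence on the chemical potential

Let $M=1$ and $\delta h=0$. The scaling symmetry of Eqs. (6) provides the variation

$$
\delta u=\frac{u+xu'}{2\nu},\quad\delta v=\frac{v+xv'}{2\nu},\quad\delta\nu=1,\quad\delta\lambda=\frac\lambda\nu,\quad\delta M=\frac1{2\nu}.
$$

We add $s$ times the $\lambda$-variation. By Eq. (B7), $\delta M$ vanishes at some $s=\tau$ with $0<\tau<\epsilon/\nu$. For all $0\le s\le\tau$ we have $\delta M\ge0$, $A(0)>0$ and $0<\delta\lambda<\eta$. Equation (B6) then gives $\mathcal LB>0$. So $B(0)\le0$ implies that $B\le0$ everywhere and $B\not\equiv0$.

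At $s=0$ we have $B(0)<0$. Suppose that $B(0)=0$ for some $s\le\tau$. Then $\delta v(0)=0$, so $f_{\rm I}(0)=0$ and $f_{\rm I}'\le0$. Thus $\delta v=|v'|f_{\rm I}$ is nonpositive and not identically zero, which contradicts $\delta M\ge0$. Therefore $B(0)<0$ also at $s=\tau$, and Eq. (B1) gives $\delta K_{\rm I}>0$ at fixed $M$.

For this variation, $\delta F=D$ and Eq. (8) give

$$
\nu\,\delta D=\frac{\delta\Omega}{2}=\delta K_{\rm B}+\delta K_{\rm I}.
$$

Suppose $\delta D\le0$. Then Eq. (9) gives $\delta J\ge0$, and (B8) gives $\delta K_{\rm B}\ge0$. The right-hand side is then positive, which is a contradiction. Hence $\partial_\nu D>0$.

### 4. Dependence on the coupling strength

Now take $M=1$, $\delta h=h$ and $\delta\nu=\delta M=0$, so that $S=r^2/2+m(\lambda-\delta\lambda)$. If $\delta\lambda\le\lambda$, then $S\ge0$. Otherwise (B3) gives $A(0)>0$. So (B8) applies in both cases.

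As an infimum of affine functions of $h$, the energy $e$ is concave in $h$. Since $\partial_he=X/h$, this means $\delta X\le X$. Equations (8) and (B4) then give

$$
3\nu\,\delta D=4X-\delta X+\delta K_{\rm B}\ge3X+\delta K_{\rm B}.
$$

If $\delta D\le0$, Eq. (9) gives $\delta J>0$ and (B8) gives $\delta K_{\rm B}\ge0$, again a contradiction. Hence $\partial_hD>0$, which completes the proof of Eq. (10).

## Appendix C: Error of the local-density approximation

Throughout, $\ell=\mu^{-1/6}$, so that $R\ell$ and $\ell^{-2}$ are both of order $\mu^{1/3}$. Constants $C$ have the dependence stated below Eq. (16).

### 1. Background density

The function $\varrho=gu_0^2$ satisfies $u_0''/2u_0=\varrho-(\mu-z^2/2)$. Consider the interval $z=z_1+x$ with $|x|<\ell$. On it, let $\nu_+$ be the supremum of $(\mu-z^2/2)_+$ and $\nu_-$ the infimum of $\mu-z^2/2$.

Wherever $\varrho>\nu_+$ we have $\varrho''\ge4(\varrho-\nu_+)^2$. The barrier $Y=6\ell^2/(\ell^2-x^2)^2$ obeys $Y''\le4Y^2$ and diverges at both ends. Comparison gives $\varrho(z_1)\le\nu_++6/\ell^2$.

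Now let $\chi(x)=\ell^{-1/2}\cos(\pi x/2\ell)$ for $|x|\le\ell$, and zero otherwise. At the maximum of $\chi/u_0$ we have $u_0''/u_0\ge-\pi^2/4\ell^2$ and $u_0\le u_0(z_1)$. Hence $\varrho(z_1)\ge\nu_--\pi^2/8\ell^2$. Together these bounds give

$$
\big|gu_0^2-(\mu-z^2/2)_+\big|\le C\mu^{1/3}. \tag{C1}
$$

Following Lassoued and Mironescu [17], we write $u=u_0U$. For $\int u^2=N$, the equation for $u_0$ yields the exact splitting

$$
E-E_0=G+\int\Big[\frac{v'^2}{2m}+\Big(\frac{\kappa z^2}2+hu_0^2U^2\Big)v^2\Big],\quad
G=\int\Big[\frac{u_0^2U'^2}{2}+\frac g2u_0^4(1-U^2)^2\Big]. \tag{C2}
$$

### 2. Lower bound

We use the standard sliding localization [18]. Put $v_y=\chi(z-y)v$ and $P(y)=\int v_y^2$, so that $\int P\,dy=1$. Define $\lambda_y\ge0$ by $P\lambda_y=\int(v_y'^2/2m+hu^2v_y^2)$. Then

$$
E-E_0=G+\frac\kappa2\int z^2v^2+\int P(y)\lambda_y\,dy-\frac{\pi^2}{8m\ell^2}. \tag{C3}
$$

To compare one window with the uniform problem, we must continue $U$ to the value one at infinity. In healing-length units, the optimal tail starting at $U\ge0$ solves $U'=1-U^2$ and costs

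$$
\omega(U)=\frac{(1-U)^2(2+U)}{3}\le\frac23(1-U^2)^2 .
$$

A finite buffer $0\le s\le L$ already contains almost all of this cost. With $\theta(s)=\tanh[3(L-s)/4]$, every profile satisfies

$$
-[\theta\,\omega(U)]'=\frac34(1-\theta^2)\,\omega+\theta(1-U^2)U'\le\frac{U'^2}2+\frac{(1-U^2)^2}{2}.
$$

The buffer energy is therefore at least $\theta(0)\,\omega(U(0))$.

Let $G_y$ be the part of $G$ from $|z-y|\le2\ell$, and let $\nu_y$ be the minimum of $gu_0^2$ there. We replace $gu_0^2$ by $\nu_y$, keep $U$ on $|z-y|\le\ell$, and attach optimal tails. This produces a trial state for the uniform problem, so for every $M>0$

$$
G_y+M\lambda_y\ge\tanh\Big(\frac34\sqrt{\nu_y}\,\ell\Big)F(\nu_y,M). \tag{C4}
$$

Take $M=1$. Since $e(\nu)\le\eta\nu$, dropping the tanh changes the right-hand side by at most $2\eta\nu_y\exp(-3\sqrt{\nu_y}\,\ell/2)\le C/\ell^2$. Moreover $0<e'<\eta$. By Eq. (C1) we may therefore replace $\nu_y$ by $(\mu-z^2/2)_+$ for any $z$ in the window, at a cost $C\mu^{1/3}$. We use $G\ge G_y$ and average with the weight $\chi^2(z-y)v^2(z)$. Equation (C3) then gives

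$$
E-E_0\ge\int v^2V\,dz-C\mu^{1/3}. \tag{C5}
$$

### 3. Upper bound

Let $z_0\in[0,R]$ minimize $V$, and put $d=(|z-z_0|-\ell)_+$. By Eq. (C1) we can choose $\nu=\mu-z_0^2/2+C_1\mu^{1/3}$, with $C_1\ge1$, such that $gu_0^2\le\nu+Rd$ everywhere.

We apply the same localization to the uniform minimizer at this $\nu$. Some window gives a normalized impurity state with total uniform energy

$$
\mathcal F\le e(\nu)+\frac{\pi^2}{8m\ell^2}\le C\nu .
$$

We translate that window to $z_0$ and replace $U=u/\sqrt n$ outside it by optimal tails. This does not raise $\mathcal F$, and $0<U\le1$. In each tail, $1-U^2$ lies between $\exp(-2\sqrt\nu d)$ and $4\exp(-2\sqrt\nu d)$ times its value at $d=0$.

Now insert this pair into the right-hand side of Eq. (C2). Inside the window, the terms without $\kappa$ are bounded by their uniform counterparts. The tail energy density is multiplied by at most $(1+Rd/\nu)^2$. Since $R\nu^{-3/2}\le\sqrt2$, this adds at most $CR\nu^{-3/2}\mathcal F\le C\mu^{1/3}$. The impurity trap contributes at most $\kappa z_0^2/2+C\mu^{1/3}$.

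It remains to restore the missing atom number $\Delta=\int u_0^2(1-U^2)$. The Cauchy-Schwarz inequality in the window, the tail estimate and $\nu^{-1/2}\le\ell$ give $\Delta^2\le C\ell\mathcal F/g\le C\ell\mu/g$. Equation (C1) gives $N\ge\mu^{3/2}/(Cg)$. Since $g\le C\sqrt\mu$, it follows that $a=\Delta/(N-\Delta)\le C\mu^{-5/6}$.

Multiplying $U^2$ by $1+a$ restores the constraint. Because $[1-(1+a)U^2]^2\le(1-U^2)^2+a^2$, this costs at most $C\mu(a+a^2N)\le C\mu^{1/3}$. The ground state therefore has $E-E_0\le\min V+C\mu^{1/3}$. Together with Eq. (C5), this proves Eq. (16).

### 4. Parity breaking

Fix $\gamma$ and $\eta$ in the floating phase, and put $\nu_0=\mu-z_0^2/2$. By Eq. (17) there are intervals of length $o(R)$ around $\pm z_0$ whose $P$-weights satisfy $M_++M_-\to1$. Suppose that both weights have positive limits along a subsequence.

Windows from the two intervals involve disjoint parts of $G$. We can therefore apply Eq. (C4) with $M=M_\pm$ on each side, average over $y$, and add. Equation (C3) gives

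$$
E-E_0\ge\frac{\kappa z_0^2}2+F(\nu_0,M_+)+F(\nu_0,M_-)-o(\mu).
$$

By scaling, $F(\nu_0,M)/\mu$ does not depend on $\mu$. Also, $F/M$ decreases strictly with $M$, because $F-M\partial_MF=\Omega>0$. The right-hand side thus exceeds $\min V$ by a positive multiple of $\mu$, which contradicts Eq. (16). Hence $\min(M_+,M_-)\to0$.

## References

[1] J. Akram and A. Pelster, *Numerical study of localized impurity in a Bose-Einstein condensate*, arXiv:1510.07138.

[2] E. P. Gross, Ann. Phys. (N.Y.) **19**, 234 (1962).

[3] S. A. Chin and H. A. Forbert, arXiv:cond-mat/9810269.

[4] A. S. Dehkharghani, A. G. Volosniev, and N. T. Zinner, arXiv:1503.03725.

[5] A. Rojo-Francàs, F. Isaule, and B. Juliá-Díaz, arXiv:2303.17943.

[6] D. Breu, E. Vidal Marcos, M. Will, and M. Fleischhauer, arXiv:2408.11549.

[7] K. Sacha and E. Timmermans, arXiv:cond-mat/0603454.

[8] M. Bruderer, W. Bao, and D. Jaksch, EPL **82**, 30004 (2008).

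[9] M. Mariş, SIAM J. Math. Anal. **37**, 1535 (2006).

[10] F. M. Cucchietti and E. Timmermans, arXiv:cond-mat/0601228.

[11] M. Schecter, D. M. Gangardt, and A. Kamenev, arXiv:1601.00628.

[12] F. Grusdt, G. E. Astrakharchik, and E. A. Demler, arXiv:1704.02606.

[13] S. G. Bhongale and E. Timmermans, arXiv:0711.4007.

[14] D. Edler, L. A. Peña Ardila, C. R. Cabrera, and L. Santos, arXiv:2204.00606.

[15] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, Providence, 2001), Theorem 3.4 and Lemma 7.17.

[16] O. Lopes, *Uniqueness of a positive symmetric solution to an ODE system*, Electron. J. Differential Equations (2009).

[17] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[18] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, Berlin, 1987), Chap. 3.
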